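\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\perm}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lp}{\LL^\lambda_{\mathrm{prod}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
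\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\numberwithin{equation}{section}

\title{The graded sheaves of symmetric powers of tautological bundles\\ on Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L^{[n]}$ be the tautological bundle, on the Hilbert scheme of $n$ points of a smooth quasi-projective surface, associated to a line bundle $L$. Scala filtered the Hilbert--Chow direct image $\mu_*S^kL^{[n]}$ by the partitions of $k$, determined the graded sheaves for $n\le 2$ or $k\le 4$, and proposed a formula for them in general. We prove this formula for $n\le 18$ or $k\le 43$, and we disprove it, on every surface, for $n\ge 19$ and $k\ge 209$. Hence it holds for all $k$ if and only if $n\le 18$. We also obtain a substitute valid for all $n$ and $k$: a filtration of $S^kL^{[n]}$ in the derived category, with one explicit factor for each partition. Spectral sequences for the cohomology and an effective vanishing theorem follow.
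\end{abstract}

\tableofcontents

\section*{Introduction}
Fix a smooth quasi-projective complex surface $X$, a line bundle $L$ on $X$ and integers $n,k\ge1$. Write $L^{[n]}$ for the tautological bundle on the Hilbert scheme $X^{[n]}$, and $\mu:X^{[n]}\to S^nX$ for the Hilbert--Chow morphism. This paper is about the structure of the sheaf $\mu_*S^kL^{[n]}$.

Symmetric powers of $L^{[n]}$ arise in Danila's work on strange duality, and she treated several cases of small degree \cite{Dan00, Dan04}. Scala \cite{Sca09, Sca15} and Krug \cite{Kru14} studied symmetric powers and tensor products through the derived McKay correspondence of Bridgeland--King--Reid and Haiman. The result closest to ours is the main theorem of \cite{Sca15}, which we now recall.

Let $G=\perm_n$, let $\pi:X^n\to S^nX$ be the quotient map, and let $p_n(k)$ be the set of partitions $\lambda$ of $k$ of length $l(\lambda)\le n$. Put $L^\lambda=L^{\lambda_1}\boxtimes\dots\boxtimes L^{\lambda_n}$ and $\LL^\lambda=(\pi_*L^\lambda)^{G_\lambda}$, where $G_\lambda$ is the stabilizer of $\lambda$. Evaluation at the $n$ points embeds $\mu_*S^kL^{[n]}$ in $\bigoplus_{\lambda\in p_n(k)}\LL^\lambda$. Call a total order $\preceq$ on $p_n(k)$ \emph{admissible} if $\nu\prec\lambda$ whenever $\nu$ strictly dominates $\lambda$. Both orders used in \cite{Sca15} are admissible. Such an order defines a decreasing filtration
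$$\WW^\lambda=\mu_*S^kL^{[n]}\cap\bigoplus_{\nu\succeq\lambda}\LL^\nu ,$$
whose graded sheaf $\gr^\WW_\lambda$ is a subsheaf of $\LL^\lambda$. Let $I_{ij}$ be the ideal of the pairwise diagonal $\Delta_{ij}\subset X^n$. For $n\le2$ or $k\le4$, Scala proved that
\begin{equation}\tag{$*$}\label{eq:exp}
\gr^\WW_\lambda\simeq\LL^\lambda(-2\lambda\Delta):=\pi_*\Big(L^\lambda\otimes\bigcap_{i<j}I_{ij}^{2\lambda_j}\Big)^{G_\lambda}\qquad\text{for all }\lambda\in p_n(k).
\end{equation}
The Expectation of \cite[\S4.4]{Sca15} is that \eqref{eq:exp} holds for all $n$ and $k$.

To state our result we need a second candidate for the graded sheaves. Put $J_m=\bigcap_{i<j\le m}I_{ij}$ and
$$\Lp:=\pi_*\Big(L^\lambda\otimes\prod_{m=1}^nJ_m^{2(\lambda_m-\lambda_{m+1})}\Big)^{G_\lambda}.$$

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it For every admissible order and every $\lambda\in p_n(k)$ one has $\Lp\subseteq\gr^\WW_\lambda\subseteq\LL^\lambda(-2\lambda\Delta)$.
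\begin{enumerate}
\item Both inclusions are equalities if $l(\lambda)\le18$, or if $k\le43$, or if the nonzero parts of $\lambda$ take at most two values.
\item The first inclusion is an equality if $l(\lambda)\le19$. The bound $19$ is optimal.
\item If $\lambda$ has exactly $19$ parts, all distinct and at least $2$, then $\gr^\WW_\lambda\not\simeq\LL^\lambda(-2\lambda\Delta)$.
\end{enumerate}
In particular \eqref{eq:exp} is true if $n\le18$ or $k\le43$, and false if $n\ge19$ and $k\ge209$.}

\medskip
So the Expectation is false, and \emph{it holds for all $k$ precisely when $n\le18$}. We do not claim that the bounds on $k$ are optimal: the validity of \eqref{eq:exp} for $n\ge19$ and $44\le k\le208$ is not decided here.

Since neither candidate is correct in general, we pass to the derived category. The McKay correspondence gives induction functors $\sI_m^n:\mathbf D^b(X^{[m]})\to\mathbf D^b(X^{[n]})$. Applying one induction functor and one twist by a line bundle for each column of $\lambda$, we define an object $\bE^n_\lambda$ on $X^{[n]}$.

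\medskip\noindent
{\bf Theorems \ref{thm:derived} and \ref{thm:factors}.} {\it For all $n$ and $k$, the bundle $S^kL^{[n]}$ has a filtration in $\mathbf D^b(X^{[n]})$ with factors $\bE^n_\lambda$, $\lambda\in p_n(k)$. One has $R^i\mu_*\bE^n_\lambda=0$ for $i>0$, and $R^0\mu_*\bE^n_\lambda$ modulo torsion is $\Lp$. If $l(\lambda)\le19$, then $\bR\mu_*\bE^n_\lambda\simeq\Lp$.}

\medskip
The link between the two results is a comparison of products of the ideals $J_m$ with intersections of powers of the $I_{ij}$. Haiman \cite{Hai01} proved that they agree for the powers of a single $J_m$. Turner \cite{Tur23} conjectured that they always agree, and proved this for $n=3$. We realize the product as the direct image of a line bundle on the derived flag Hilbert scheme, an object studied by Gorsky, Negu\c t and Rasmussen \cite{GNR21}. This step uses a vanishing theorem of Boixeda Alvarez and Losev \cite{BL}. By duality, the depth of the direct image is controlled by the dimension of varieties of chains of punctual ideals. The first such variety large enough to matter occurs in colength $19$, for the Hilbert function $(1,2,3,4,5,3,1)$. Large punctual families have been used before to show that nested Hilbert schemes can be reducible \cite{Add16, RT22}.

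\section{The geometric setup}

\subsection{The McKay correspondence}
Let $B^n=(X^{[n]}\times_{S^nX}X^n)_{\rm red}$ be the isospectral Hilbert scheme, with projections $p:B^n\to X^n$ and $q:B^n\to X^{[n]}$. We use the following facts from \cite{Hai01, Hai02}; see also \cite[\S1, \S5.2]{Sca15}. The variety $B^n$ is normal and Gorenstein, $q$ is finite and flat, $p$ is the blow-up of $J_n$, and $\bR p_*\OO=\OO$. Let $E_B$ be the exceptional divisor of $p$ and $E$ that of $\mu$. Then $q^*E=2E_B$, and $q^*\det\OO_X^{[n]}=\OO(-E_B)$ up to the sign character. The relative dualizing sheaf of both $p$ and $q$ is $\OO(E_B)$. The fibres of $p$ and $\mu$ have dimension at most $n-1$ \cite{Bri77}.

We write $X^n_\circ$ for the set of tuples of distinct points, and $X^n_{**}$ for the set of tuples lying on at most one $\Delta_{ij}$. The complement of $p^{-1}(X^n_{**})$ has codimension at least $2$. We write $\DD_L$ for the descent of $L^{\boxtimes n}$ to $S^nX$, and for its pull-back to $X^{[n]}$.

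The functor $\bR p_*q^*:\mathbf D^b(X^{[n]})\to\mathbf D^b_G(X^n)$ is an equivalence \cite{BKR01, Hai01}. Hence so is
$$\Theta_n(\FF):=\bR p_*q^!\FF=\bR p_*\big(q^*\FF\otimes\OO(E_B)\big).$$
Its inverse is its left adjoint $\Psi_n(N)=(q_*\bL p^*N)^G$. This direction of the correspondence was put forward by Krug \cite{Kru18}. Note that $\Psi_n(\OO)=\OO$ and $\bR\mu_*\Psi_n(N)=(\pi_*N)^G$.

\begin{definition}
For $1\le m\le n$ and $\FF\in\mathbf D^b(X^{[m]})$ put
$$\sI_m^n(\FF):=\Psi_n\Ind_{\perm_m\times\perm_{n-m}}^{\perm_n}\big(\Theta_m(\FF)\boxtimes\OO_{X^{n-m}}\big).$$
\end{definition}
Thus $\sI_n^n$ is the identity. If $v:S^mX\times S^{n-m}X\to S^nX$ is the addition map, then
\begin{equation}\label{eq:pushI}
\bR\mu_*\sI_m^n(\FF)\simeq v_*(\bR\mu_*\FF\boxtimes\OO_{S^{n-m}X}).
\end{equation}

\subsection{Reduction to the affine plane}
\begin{remark}\label{rmk:local}
Every point of $S^nX$ has an analytic neighbourhood $S^nU$, where $U$ is a disjoint union of small balls. Then $L|_U$ is trivial and $U$ embeds in $\CC^2$. Our constructions commute with analytification, and over $S^nU$ they depend only on $U$. So inclusions between the sheaves considered, and the vanishing of direct images, may be checked for $(X,L)=(\CC^2,\OO)$. Conversely, a strict inclusion of graded modules for $\CC^2$ is strict at the origin, and so gives a strict inclusion for every $(X,L)$.
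\end{remark}

\begin{notat}
For $X=\CC^2$ write $H_n=X^{[n]}$, $\BB=\OO_X^{[n]}$ and $\OO(1)=\det\BB$. Let $\PP=\PP_n=q_*\OO_{B^n}$ be the Procesi bundle. Let $R=R_n$ be the ring of polynomials in the points $u_i=(x_i,y_i)$, $1\le i\le n$. Then $\Theta_n=\bR\Hom(\PP,-)$ and $\Psi_n(R\rtimes G)=\PP$. An \emph{alternant of order $m$} is a determinant $\det(f_a(u_b))_{a,b\le m}$ with $f_a\in\CC[x,y]$. Their span is $\sA_m=H^0(H_m,\OO(1))$. The bundle $\OO(1)$ is ample, and $\OO(2)=\OO(-E)$. We put $[m]=\{1,\dots,m\}$.

The nested Hilbert scheme $H_{m-1,m}$ is smooth of dimension $2m$ \cite{Che98}. Denote by $\alpha$ and $\beta$ its projections to $H_{m-1}$ and $H_m$, and put $\se=\bR\beta_*\bL\alpha^*$.
\end{notat}

\begin{theorem}[Haiman]\label{thm:haiman}\mbox{}
\begin{enumerate}
\item \cite[Theorem 2.1]{Hai02} For $l\ge0$ the bundle $\PP\otimes\BB^{\otimes l}$ has no higher cohomology, and the natural map $R\otimes\CC[x,y]^{\otimes l}\to H^0(H_n,\PP\otimes\BB^{\otimes l})$ is surjective.
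\item \cite[\S3.6]{Hai01} One has $\omega_{H_m}\simeq\OO$ and $\omega_{H_{m-1,m}}\simeq\alpha^*\OO(1)\otimes\beta^*\OO(-1)$.
\item \cite[\S3.8]{Hai01} The natural map $g:H_{m-1,m}\times_{H_{m-1}}B^{m-1}\to B^m$ satisfies $\bR g_*\OO=\OO$. Hence $\se(\PP_{m-1})\simeq\PP_m$, compatibly with the actions of $R_{m-1}\rtimes\perm_{m-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Boixeda Alvarez--Losev {\cite[\S3]{BL}}, for $GL_n$]\label{thm:BL}
$H^i(H_n,\PP^\vee\otimes\PP\otimes\OO(1))=0$ for $i>0$.
\end{theorem}

\subsection{Sections as polynomials}
Evaluation at the $n$ points gives an injection $q^*L^{[n]}\to p^*V_L$, where $V_L=L\boxplus\dots\boxplus L$. It is an isomorphism over $X^n_\circ$. In the plane, call $z_1,\dots,z_n$ the standard basis of $V_\OO$. The section of $\BB$ given by $f\in\CC[x,y]$ then maps to $\langle f\rangle:=\sum_if(u_i)z_i$. For $d\in\mathbb Z$, restriction to $X^n_\circ$ gives an embedding
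$$M_n^d:=\bigoplus_{k\ge0}H^0\big(B^n,q^*S^k\BB\otimes\OO(-dE_B)\big)\subseteq R[z_1,\dots,z_n].$$
In particular $\bigoplus_kH^0(H_n,S^k\BB)=(M_n^0)^G$. The component in $\LL^\lambda$ of an invariant polynomial is its coefficient of $z^\lambda$. For $S\subseteq[n]$ we put $z_S=\prod_{i\in S}z_i$.

\begin{notat}
For $i<j$ let $v_{ij}$ be the monomial valuation of $R[z]$ with the following weights: $1$ for $x_i-x_j$ and $y_i-y_j$; $-1$ for $z_i-z_j$; and $0$ for $x_i+x_j$, $y_i+y_j$, $z_i+z_j$ and all variables with other indices. Thus $v_{ij}(z_i)=v_{ij}(z_j)=-1$. If $v_{ij}(F)\ge r\ge0$, then all coefficients of $F$ lie in $I_{ij}^r$. Taking the coefficient of a monomial in variables with other indices does not decrease $v_{ij}$.
\end{notat}

\begin{lemma}\label{lem:poly}
One has $M_n^d=\{F\in R[z]: v_{ij}(F)\ge d\text{ for all }i<j\}$. The $R$-module $M_n^1$ is generated by the products $a\langle f_1\rangle\cdots\langle f_r\rangle$ with $a\in\sA_n$ and $r\ge0$. In particular $J_n$ is generated by $\sA_n$.
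\end{lemma}
\begin{proof}
Since $B^n$ is normal, membership in $M_n^d$ is tested at the generic points of $E_B$. There is one over each $\Delta_{ij}$, and the order of vanishing there is the $I_{ij}$-adic order. If $t$ is a uniformizer at that point, then $q^*\BB$ has the basis $z_i+z_j$, $t(z_i-z_j)$, $z_h$ ($h\ne i,j$). So the condition on $F$ is that its coefficient of $(z_i-z_j)^s$ vanish to order at least $s+d$ for all $s$. This says that $v_{ij}(F)\ge d$. For the generators, apply Theorem \ref{thm:haiman}(1) to the summand $\det\BB\otimes S^r\BB$ of $\BB^{\otimes(n+r)}$.
\end{proof}
For $d=0$ the first assertion is a form of the description by higher order restrictions in \cite[\S3]{Sca15}.

\section{A filtration of $S^kL^{[n]}$ in the derived category}
We say that $\FF$ has a \emph{filtration with factors} $\FF_1,\dots,\FF_r$ if there are morphisms $0=\FF^0\to\FF^1\to\dots\to\FF^r=\FF$ whose cones are the $\FF_i$, in some order.

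\begin{definition}
Put $\mathcal T_m=\DD_L(-E)$ on $X^{[m]}$, and $\bE^n_\emptyset=\OO_{X^{[n]}}$. If $\lambda$ has length $m$, with $1\le m\le n$, let $\bar\lambda=(\lambda_1-1,\dots,\lambda_m-1)$ and put
$$\bE^n_\lambda:=\sI_m^n\big(\mathcal T_m\otimes\bE^m_{\bar\lambda}\big).$$
\end{definition}
Over the locus of distinct points, $\sI_m^n$ is pull-back and push-forward through $X^n_\circ/(\perm_m\times\perm_{n-m})$. So on this locus $\bE^n_\lambda$ is canonically identified with $\LL^\lambda$.

Consider the sheaf $N:=\mathcal H^0\Theta_n(S^kL^{[n]})\subseteq S^kV_L$. Let $N^m\subseteq N$ consist of the sections all of whose monomials involve at least $m$ of the summands of $V_L$. Then $N^1=N$, and $N^m=0$ for $m>\min(n,k)$.

\begin{lemma}\label{lem:N}
Let $1\le m\le\min(n,k)$ and $\mathcal U_m=\mathcal T_m\otimes S^{k-m}L^{[m]}$. Then $\Theta_m(\mathcal U_m)$ is a sheaf of local projective dimension at most $m-1$, and
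$$N^m/N^{m+1}\simeq\Ind_{\perm_m\times\perm_{n-m}}^{\perm_n}\big(\Theta_m(\mathcal U_m)\boxtimes\OO\big).$$
\end{lemma}
\begin{proof}
We have $\Theta_m(\mathcal U_m)=L^{\boxtimes m}\otimes\bR p_*\big(q^*S^{k-m}L^{[m]}(-E_B)\big)$, which is a sheaf by Theorem \ref{thm:haiman}(1). By Grothendieck duality its derived dual is $\bR p_*q^*\mathcal U_m^\vee$, which has no cohomology in degrees above $m-1$. This bounds the projective dimension.

Both sides of the formula are naturally $G$-subsheaves of the part of $S^kV_L$ spanned by the monomials involving exactly $m$ summands. We compare them in the plane. There $N$ is the part of $M_n^{-1}$ of degree $k$ in $z$. The right hand side is the sum of the $G$-translates of the part of degree $k$ of $z_{[m]}M_m^1\otimes_{R_m}R$.

Let $F\in N^m$. Setting $z_{m+1}=\dots=z_n=0$ in $F$ gives a polynomial $z_{[m]}F'$. For $i<j\le m$ we have $v_{ij}(z_{[m]})=-2$, so $v_{ij}(F')\ge1$. Hence $F'\in M_m^1\otimes_{R_m}R$. By symmetry this proves one inclusion.

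Conversely, let $a\in\sA_m$ and consider $F=az_{[m]}\langle f_1\rangle\cdots\langle f_{k-m}\rangle$, with the brackets taken in $n$ variables. If $i,j\le m$, then $v_{ij}(az_{[m]})\ge1-2$. For any other pair $v_{ij}(z_{[m]})\ge-1$. As $v_{ij}(\langle f\rangle)\ge0$, we get $F\in N$. All monomials of $F$ are divisible by $z_{[m]}$, so $F\in N^m$, and its class modulo $N^{m+1}$ is the same expression with brackets in $m$ variables. By Lemma \ref{lem:poly} these classes and their translates generate the right hand side.
\end{proof}

The next proof adapts the argument by which Haiman deduces his vanishing theorem from a bound on projective dimension \cite{Hai02}.

\begin{theorem}\label{thm:derived}
For all $n,k\ge1$, the bundle $S^kL^{[n]}$ has a filtration with factors
$$\sI_m^n\big(\mathcal T_m\otimes S^{k-m}L^{[m]}\big),\qquad1\le m\le\min(n,k).$$
Consequently it has a filtration with factors $\bE^n_\lambda$, $\lambda\in p_n(k)$.
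\end{theorem}
\begin{proof}
The second statement follows from the first by induction on $k$. By Lemma \ref{lem:N}, the first follows once $\Theta_n(S^kL^{[n]})$ is known to be a sheaf. We prove this in the plane, for all $k\ge0$, by induction on $n$. The cases $k=0$ and $n=1$ are clear, so let $k\ge1$ and $n\ge2$. Let $C$ be the cone of the natural map $\Psi_n(N)\to S^k\BB$. Then $C=\Psi_n(\tau^{>0}\Theta_n(S^k\BB))$, and we must show that $C=0$.

{\it Step 1: the support of $C$.} Over a neighbourhood of a point of $X^n$ outside the small diagonal, $B^n$ is a product $B^{n_1}\times B^{n_2}$ with $n_1,n_2<n$. There $q^*\BB$ is the direct sum of the two tautological bundles, and $E_B$ is the sum of the two exceptional divisors. By induction and the K\"unneth formula, $\tau^{>0}\Theta_n(S^k\BB)$ is supported on the small diagonal. So the support of $C$ has codimension at least $n-1$ in $H_n$.

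{\it Step 2: the length of $C$.} For $m<n$, the object $\Psi_n(N^m/N^{m+1})$ has Tor-amplitude in $[2-n,0]$, by Lemma \ref{lem:N} and the flatness of $q$. For $m=n$ it is the vector bundle $\mathcal U_n$, or zero. So $C$ has Tor-amplitude in $[1-n,0]$. Now $\mathcal H^0(C)$ is the cokernel of the evaluation map $\PP\otimes\Hom(\PP,S^k\BB)\to S^k\BB$. It vanishes, because $\OO$ is a summand of $\PP$ and $S^k\BB$ is globally generated. Thus $C$ is locally a complex of free modules of length at most $n-2$.

If $C\ne0$, localize at a generic point of its support. We get a non-exact free complex of length at most $n-2$, with cohomology of finite length, over a regular local ring of dimension at least $n-1$. This contradicts the acyclicity lemma \cite{PS73}.
\end{proof}

\section{Products of diagonal ideals}
In this section $X=\CC^2$. For $d=(d_1,\dots,d_n)\in\NN^n$ we compare the ideals
$$P(d):=\prod_{m=1}^nJ_m^{d_m}\ \subseteq\ Q(d):=\bigcap_{i<j}I_{ij}^{\,d_j+\dots+d_n}.$$
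They coincide over $X^n_{**}$.

\subsection{Chains of punctual ideals}
Let $\mm=(x,y)$, and let $I\subset\CC[x,y]$ be an $\mm$-primary ideal of colength $N$. The Hilbert function of the local ring $\CC[x,y]/I$ has the form $h=(1,2,\dots,r,h_r,h_{r+1},\dots)$, with $r\ge h_r\ge h_{r+1}\ge\cdots$. By Brian\c con and Iarrobino \cite{Bri77, Iar77}, every such sequence with sum $N$ occurs, and the ideals with Hilbert function $h$ form a variety of dimension $N-s(h)$, where
$$s(h):=\sum_{j\ge r}\binom{h_{j-1}-h_j+1}{2}.$$

\begin{lemma}\label{lem:springer}
The variety of chains of ideals $I_1\supset\dots\supset I_N=I$, with $I_m$ of colength $m$, has dimension $\sum_j\binom{h_j}2$.
\end{lemma}
\begin{proof}
Call this dimension $f(I)$. The chains refining the $\mm$-adic filtration form a product of flag varieties of the stated dimension, which gives one inequality.

The function $f$ is upper semicontinuous and $GL_2$-invariant. The closure of the orbit of $I$ contains its ideal of initial forms. By Borel's fixed point theorem it therefore contains a homogeneous Borel-fixed ideal $I'$ with Hilbert function $h$, and $f(I)\le f(I')$. The space of binary forms of degree $j$ has only one Borel-stable subspace of each dimension. So we may assume that $I'$ is spanned by the monomials $x^{j-b}y^b$ with $b\ge h_j$. Multiplication by $x$ on $\CC[x,y]/I'$ then has Jordan blocks of sizes $t_b=|\{j:h_j>b\}|$, $b\ge0$. A chain of ideals is a flag stable under this operator. These flags form a variety of dimension $\sum_bb\,t_b=\sum_j\binom{h_j}2$ \cite{Spa76}.
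\end{proof}

So the complete chains whose last ideal has Hilbert function $h$ form a variety of dimension $2N-2-c(h)$, where
\begin{equation}\label{eq:c}
c(h):=s(h)-2+\sum_j\Big(h_j-\binom{h_j}2\Big).
\end{equation}
The following elementary estimate is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:num}
Let $h$ be a Hilbert function with sum $N\ge3$.
\begin{enumerate}
\item If $N\le19$, then $c(h)\ge2$, except for $h=(1,2,3,4,5,3,1)$, where $N=19$, $c(h)=1$ and $s(h)=7$.
\item If $N=20$, then $c(h)\ge0$, with equality for $h=(1,2,3,4,5,4,1)$.
\item If $c(h)\le1$, then $s(h)\ge4$ and $2N+s(h)\ge45$.
\end{enumerate}
\end{lemma}

\begin{notat}
Let $\Sigma$ be a finite nonempty set of positive integers, and $\|\Sigma\|$ the sum of its elements. Denote by $\delta(\Sigma)$ the dimension of the variety of chains $(I_m)_{m\in\Sigma}$ of $\mm$-primary ideals, with $I_m$ of colength $m$. Call $\Sigma$ \emph{small} if $\max\Sigma\le18$, or $\|\Sigma\|\le43$, or $|\Sigma|\le2$.
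\end{notat}

\begin{pps}\label{pps:delta}
Let $N=\max\Sigma$. The number $2N-2-\delta(\Sigma)$ is $0$ if $N=1$, and $1$ if $N=2$. It is at least $2$ if $N\ge3$ and $\Sigma$ is small. It is at least $1$ if $N=19$, and at least $0$ if $N=20$.
\end{pps}
\begin{proof}
The cases $N\le2$ are clear. Let $N\ge3$, and consider the chains in which $I_N$ has Hilbert function $h$. Every chain can be completed, so they form a variety of dimension at most $2N-2-c(h)$. By Lemma \ref{lem:num}, it remains to bound this dimension by $2N-4$ when $c(h)\le1$ and either $|\Sigma|\le2$ or $\|\Sigma\|\le43$. Forgetting the inclusions, we bound it by
$$N-s(h)+\sum_{m\in\Sigma\setminus\{N\}}(m-1)=\|\Sigma\|-|\Sigma|+1-s(h).$$
If $|\Sigma|\le2$, this is at most $2N-2-s(h)\le2N-6$. If $|\Sigma|\ge3$ and $\|\Sigma\|\le43$, it is at most $41-s(h)\le2N-4$.
\end{proof}

\subsection{The complexes $\bJ(d)$}
Call $\FF\in\mathbf D^b(H_m)$ \emph{connective} if $\Ext^i(\PP,\FF)=0$ for $i>0$. This property passes to direct summands. By taking a projective resolution of $\Theta_m(\FF)$ over $R_m\rtimes\perm_m$, one sees that $\FF$ is connective if and only if it is represented by a bounded complex $\FF^\bullet$ in degrees $\le0$ whose terms are summands of finite sums of copies of $\PP$.

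\begin{lemma}\label{lem:conn}
Let $\FF\in\mathbf D^b(H_m)$ be connective.
\begin{enumerate}
\item $H^i(\FF)=0$ for $i>0$. The object $\FF(1)$ is connective, and $H^0(\FF(1))=\sA_m\cdot H^0(\FF)$.
\item $\se\FF$ is connective, and $H^0(\se\FF)=H^0(\FF)\otimes\CC[x_{m+1},y_{m+1}]$.
\item $\sI_m^n\FF$ is a direct summand of $\se^{n-m}\FF$, and $\sI_m^{m+1}\FF=\se\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Theorem \ref{thm:BL}, $\FF(1)$ is connective. The bundles $\PP$ and $\PP(1)$ have no higher cohomology. So $H^i(\FF)=0$ for $i>0$, and $H^0(\FF(1))$ is a quotient of $H^0(\FF^0(1))$. Finally $H^0(\PP(1))=J_m=\sA_m\cdot H^0(\PP)$, and the same then holds for $\FF^0$.

(2) and (3) Write $\FF=\Psi_m(K)$. Applying Theorem \ref{thm:haiman}(3) to each term of $\FF^\bullet$ shows that $\se\FF$ is connective and that
$$\se^{n-m}\FF=(\PP_n\otimes^{\bL}_{R_m}K)^{\perm_m}.$$
Its $\perm_{n-m}$-invariant part is $\sI_m^n\FF$. Since $\bR\Gamma(\PP_n)=R_n$, we also get $\bR\Gamma(\se\FF)=K^{\perm_m}\otimes\CC[x_{m+1},y_{m+1}]$, where $K^{\perm_m}=\bR\Gamma(\FF)$.
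\end{proof}

Put $Y=\prod_{m=1}^nH_{m-1,m}$ and $T=\prod_{m=1}^{n-1}H_m$, so that $\dim Y-\dim T=2n$. The $m$-th factor of $Y$ gives maps $\alpha_m:Y\to H_{m-1}$ and $\beta_m:Y\to H_m$. The residual points of the $n$ factors give $\rho:Y\to X^n$. Consider
$$\phi=\big((\beta_m)_{m<n},(\alpha_{m+1})_{m<n}\big):Y\to T\times T,\qquad\KK:=\bL\phi^*\OO_{\Delta_T}.$$
The preimage of the diagonal $\Delta_T$ is the flag Hilbert scheme $\sF_n$ of chains $\xi_1\subset\dots\subset\xi_n$, which is proper over $X^n$. Locally $\KK$ is the Koszul complex on $\dim T$ equations of $\sF_n$. So $\KK=\OO_{\sF_n}$ wherever $\sF_n$ has dimension $2n$. This is the case over $X^n_\circ$, where $\sF_n\to X^n$ is an isomorphism.

\begin{definition}
For $d\in\mathbb Z^n$ put $\OO(d)=\bigotimes_m\beta_m^*\OO(d_m)$ and $\bJ(d):=\bR\rho_*(\KK\otimes\OO(d))$. Put also $d^*=(-d_1,\dots,-d_{n-1},-d_n-1)$.
\end{definition}
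We regard $\bJ(d)$ as a bounded complex of finitely generated $R$-modules. Evaluation at the ordered points trivializes $\OO(d)$ on $\sF_n$ over $X^n_\circ$, so $\bJ(d)|_{X^n_\circ}=\OO$. By the rule for composing integral functors,
\begin{equation}\label{eq:tower}
\bJ(d)\simeq\bR\Gamma(H_n,\FF_{n,d}),\qquad\text{where }\FF_{1,d}=\OO\text{ and }\FF_{m,d}=\OO(d_m)\otimes\se\FF_{m-1,d}.
\end{equation}
This isomorphism is compatible with restriction to the locus of distinct points.

\begin{notat}
For $d\in\NN^n$ let $\Sigma(d)=\{m:d_m>0\}\cup\{n\}$. A point $u\in X^n$ divides $[n]$ into classes $C$ of indices with equal coordinates. Put $\Sigma_C=\{|C\cap[m]|:m\in\Sigma(d)\}\setminus\{0\}$. Then $\max\Sigma_C=|C|$, and $\Sigma_C$ is small if $\Sigma(d)$ is small.
\end{notat}

\begin{pps}\label{pps:J}
Let $d\in\NN^n$.
\begin{enumerate}
\item $H^i(\bJ(d))=0$ for $i>0$, and the image of $H^0(\bJ(d))\to H^0(X^n_\circ,\OO)=R$ is $P(d)$.
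\item $\bR\Hom_R(\bJ(d),R)\simeq\bJ(d^*)$.
\item At a closed point $u$, the complex $\bJ(d)$ has Tor-amplitude in $[-\sum_C\delta(\Sigma_C),0]$.
\end{enumerate}
\end{pps}
\begin{proof}
(1) This follows from \eqref{eq:tower} and Lemma \ref{lem:conn} by induction on $n$, since $\sA_m$ generates $J_m$.

(2) Since $\omega_T$ is trivial, $\KK^\vee\simeq\KK[-\dim T]$. Moreover $\KK\otimes\alpha_{m+1}^*\OO(1)\simeq\KK\otimes\beta_m^*\OO(1)$, because the two projections of $T\times T$ agree on $\Delta_T$. By Theorem \ref{thm:haiman}(2) the factors of $\omega_Y$ therefore telescope:
$$\KK^\vee\otimes\omega_Y[\dim Y]\simeq\KK\otimes\beta_n^*\OO(-1)[2n].$$
Now apply Grothendieck duality to $\rho$, which is proper on the support of $\KK$.

(3) Let $Z=X^n\times\prod_{m\in\Sigma(d)}H_m$, and let $\sigma:Y\to Z$ be given by $\rho$ and the $\beta_m$. The product $\mathcal A$ of the bundles $\OO(1)$ is ample on $Z$. By (1), $H^i(Z,\bR\sigma_*\KK\otimes\mathcal A^t)=0$ for all $i>0$ and $t\ge0$. For $t\gg0$ this group is the space of sections of the globally generated sheaf $R^i\sigma_*\KK\otimes\mathcal A^t$. Hence $R^i\sigma_*\KK=0$ for $i>0$.

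The complex $\bR\sigma_*\KK$ is supported on $\sigma(\sF_n)$, which is proper over $X^n$ and whose fibre over $u$ has dimension at most $\sum_C\delta(\Sigma_C)$. The bundle $\OO(d^*)$ is pulled back from $Z$. So $H^i(\bJ(d^*))_u=0$ for $i>\sum_C\delta(\Sigma_C)$. With (1) and (2), this gives the amplitude.
\end{proof}

\subsection{Comparison of the two ideals}
\begin{theorem}\label{thm:PQ}
Let $d\in\NN^n$. If $n\le19$ or $\Sigma(d)$ is small, then $\bJ(d)\simeq P(d)$. If $\Sigma(d)$ is small, then $P(d)=Q(d)$.
\end{theorem}
\begin{proof}
Let $\pp$ be a prime of $R$, and let $C$ run over the classes of a general closed point of $V(\pp)$. The height of $\pp$ is at least $\sum_C(2|C|-2)$. So by Proposition \ref{pps:J}(3) the local cohomology satisfies
\begin{equation}\label{eq:depth}
H^i_\pp(\bJ(d)_\pp)=0\qquad\text{for }i<\epsilon(\pp):=\sum_C\big(2|C|-2-\delta(\Sigma_C)\big).
\end{equation}
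By Proposition \ref{pps:delta}, under either hypothesis $\epsilon(\pp)\ge1$ for $\pp\notin X^n_\circ$. If $\Sigma(d)$ is small, then also $\epsilon(\pp)\ge2$ for $\pp\notin X^n_{**}$.

Suppose that some $H^i(\bJ(d))$ has nonzero torsion, and take $i\le0$ minimal. The cohomology in negative degrees is torsion, so $H^j(\bJ(d))=0$ for $j<i$. An associated prime $\pp$ of the torsion of $H^i(\bJ(d))$ then lies outside $X^n_\circ$ and has $H^i_\pp(\bJ(d)_\pp)\ne0$. This contradicts \eqref{eq:depth}. So $\bJ(d)$ is a torsion-free module, and it equals $P(d)$ by Proposition \ref{pps:J}(1).

Suppose that $\Sigma(d)$ is small and that $\pp$ is a minimal prime of $Q(d)/P(d)$. Then $\pp\notin X^n_{**}$, and the nonzero module $(Q(d)/P(d))_\pp$ embeds in $H^1_\pp(P(d)_\pp)$. This again contradicts \eqref{eq:depth}.
\end{proof}

\subsection{The case $n=19$}
\begin{theorem}\label{thm:19}
Let $n=19$, and let $d\in\NN^{19}$ satisfy $d_m\ge2$ for $m\le17$ and $d_{19}\ge3$. Then $P(d)\ne Q(d)$.
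\end{theorem}
\begin{proof}
{\it Step 1: a family of dimension $35$.} Let $U_j$ be the space of binary forms of degree $j$. Let $D\subset\sF_{19}$ be the closed subscheme of chains of ideals such that
$$I_{j(j+1)/2}=\mm^j\quad(1\le j\le5),\qquad I_{18}\supseteq\mm^6,\qquad I_{19}\supseteq\mm I_{18}.$$
Let $\eta_m$ be the class of $\beta_m^*\OO(1)$ on $D$. It is globally generated, and it is trivial for $m=1,3,6,10,15$.

We have $D=D_1\times D_2$. The factor $D_1$ records $I_1,\dots,I_{15}$ and is the product of the complete flag varieties of $U_1,\dots,U_4$. It has dimension $1+3+6+10=20$ and canonical class $-2(\eta_1+\dots+\eta_{15})$.

The ideals $I_{16},I_{17},I_{18}$ correspond to nested quotients of ranks $1,2,3$ of the $6$-dimensional space $U_5$. They form a flag variety of dimension $12$, with canonical class $-2\eta_{16}-2\eta_{17}-4\eta_{18}$. The bundle $W=I_{18}/\mm^6$ has rank $3$ and determinant $-\eta_{18}$. The ideal $I_{19}$ corresponds to a rank one quotient of $I_{18}/\mm I_{18}=W\oplus U_6/U_1W$, and this quotient has class $\ell=\eta_{19}-\eta_{18}$.

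Thus $D_2$ lies in the $\mathbb P^9$-bundle of rank one quotients of $W\oplus U_6$. It is the zero scheme of a section of the rank $6$ bundle $(U_1\otimes W)^\vee\otimes\ell$. It is nonempty, and each of its components has dimension at least $12+9-6=15$. On the other hand $\dim D\le35$ by Proposition \ref{pps:delta}. So the section is regular, and $D$ is a projective local complete intersection of dimension $35$. By adjunction,
$$K_{D_2}=(-2\eta_{16}-2\eta_{17}-4\eta_{18})+(-\eta_{18}-10\ell)+(2\eta_{18}+6\ell).$$
Therefore
$$K_D=-2(\eta_1+\dots+\eta_{17})+\eta_{18}-4\eta_{19}.$$

{\it Step 2: a nonzero $\Ext$ module.} The line bundle $\omega_D\otimes\OO(-d^*)$ has class
$$\sum_{m\le17}(d_m-2)\eta_m+(d_{18}+1)\eta_{18}+(d_{19}-3)\eta_{19},$$
so it is globally generated. By Serre duality $H^{35}(D,\OO(d^*))\ne0$.

The natural map $\KK\to\OO_D$ is surjective on $\mathcal H^0$, so its cone lies in degrees $\le-1$. The fibres of $\sF_{19}\to X^{19}$ have dimension at most $35$, by Proposition \ref{pps:delta}. Hence $H^{35}(\bJ(d^*))\to H^{35}(D,\OO(d^*))$ is surjective. By Theorem \ref{thm:PQ} and Proposition \ref{pps:J}(2), we get $\Ext^{35}_R(P(d),R)\ne0$.

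{\it Step 3.} The support of this module is invariant under translations of the plane. It therefore contains a prime of height at most $36$. But $\Ext^{35}_R(Q(d),R)=\Ext^{36}_R(R/Q(d),R)$ vanishes at every such prime. This follows from the Auslander--Buchsbaum formula, since the associated primes of $R/Q(d)$ are the $I_{ij}$, of height $2$. So $P(d)\ne Q(d)$.
\end{proof}

\begin{remark}
After reversing the indices, the equality $P(d)=Q(d)$ for all $d\in\NN^n$ is \cite[Conjecture 1.13(2)]{Tur23}. Extending $d$ by zeros, we see from Theorems \ref{thm:PQ} and \ref{thm:19} that this conjecture holds if and only if $n\le18$.
\end{remark}

\section{The graded sheaves of the filtration $\WW^\bullet$}
For $\lambda\in p_n(k)$ define $d(\lambda)\in\NN^n$ by $d(\lambda)_m=2(\lambda_m-\lambda_{m+1})$. In the plane, the sheaves $\Lp$ and $\LL^\lambda(-2\lambda\Delta)$ are the modules $P^n_\lambda:=P(d(\lambda))^{G_\lambda}$ and $Q(d(\lambda))^{G_\lambda}$. We fix an admissible order.

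\subsection{The two inclusions}
The vanishing orders $2\min(\lambda_i,\lambda_j)$ found below also appear, for functions of points on a line, in the filtrations of Stoyanovsky and Feigin \cite{SF94}.

\begin{pps}\label{pps:sandwich}
For all $\lambda\in p_n(k)$ one has $\Lp\subseteq\gr^\WW_\lambda\subseteq\LL^\lambda(-2\lambda\Delta)$.
\end{pps}
\begin{proof}
We work in the plane. Let $F\in\WW^\lambda$ and $i<j$. Let $g$ be the coefficient of $\prod_{h\ne i,j}z_h^{\lambda_h}$ in $F$. It is a form of degree $\lambda_i+\lambda_j$ in $z_i,z_j$, with $v_{ij}(g)\ge0$. A monomial of $g$ with an exponent smaller than $\lambda_j$ would give a monomial of $F$ whose partition strictly dominates $\lambda$, and there is none. So $g=(z_iz_j)^{\lambda_j}g'$, and $v_{ij}(g')\ge2\lambda_j$. Hence the coefficient of $z^\lambda$ in $F$ lies in $I_{ij}^{2\lambda_j}$. This is the second inclusion.

Let $m_1,m_2,\dots$ be the lengths of the columns of $\lambda$. The ideal $P(d(\lambda))$ is generated by the products $\prod_ca_ca'_c$, with $a_c,a'_c$ alternants of order $m_c$. These products are $G_\lambda$-invariant, so by averaging they generate $P^n_\lambda$ over $R^{G_\lambda}$. The ring $R^{G_\lambda}$ is generated by polarized power sums over the orbits of $G_\lambda$ in $[n]$, hence by $R^G$ and the rings $R_{m_c}^{\perm_{m_c}}$. Each $R_{m_c}^{\perm_{m_c}}$ preserves $\sA_{m_c}$. So the products generate $P^n_\lambda$ over $R^G$, and it suffices to lift them to $\WW^\lambda$.

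If $a=\det(f_s(u_i))$ and $a'=\det(f'_t(u_i))$ have order $m$, the Cauchy--Binet formula gives
$$F_{a,a'}:=\det\big(\langle f_sf'_t\rangle\big)_{s,t\le m}=\sum_{|S|=m}a(u_S)\,a'(u_S)\,z_S\ \in\ H^0(H_n,S^m\BB),$$
where $u_S=(u_i)_{i\in S}$. A monomial of $F=\prod_cF_{a_c,a'_c}$ has the form $\prod_cz_{S_c}$ with $|S_c|=m_c$. The sum of any $r$ of its exponents is at most $\sum_c\min(m_c,r)=\lambda_1+\dots+\lambda_r$. So its partition is dominated by $\lambda$, and the monomial equals $z^\lambda$ only if $S_c=[m_c]$ for all $c$. Thus $F\in\WW^\lambda$, and $F$ lifts $\prod_ca_ca'_c$.
\end{proof}

\subsection{Direct images of the factors}
Sections of $\LL^\lambda$ extend across the big diagonal, which has codimension $2$. So restriction to the locus of distinct points defines a map $R^0\mu_*\bE^n_\lambda\to\LL^\lambda$, whose kernel is the torsion subsheaf.

\begin{theorem}\label{thm:factors}
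One has $R^i\mu_*\bE^n_\lambda=0$ for $i>0$, and the image of $R^0\mu_*\bE^n_\lambda\to\LL^\lambda$ is $\Lp$. If $l(\lambda)\le19$, this map gives $\bR\mu_*\bE^n_\lambda\simeq\Lp$.
\end{theorem}
\begin{proof}
We work in the plane, where $\mathcal T_m=\OO(2)$. The object $\bE^n_\emptyset=\OO$ is a summand of $\FF_{n,0}=\PP_n$. By Lemma \ref{lem:conn}(3) and induction on the number of columns, $\bE^n_\lambda$ is a summand of $\FF_{n,d(\lambda)}$. It is therefore connective, which gives the vanishing.

Let $m=l(\lambda)$. We have
$$P^n_\lambda=P^m_\lambda\otimes R_{n-m}^{\perm_{n-m}},\qquad P^m_\lambda=\sA_m^2\cdot P^m_{\bar\lambda}.$$
The second equality follows by averaging, because $\lambda$ and $\bar\lambda$ have the same stabilizer in $\perm_m$. By \eqref{eq:pushI} and Lemma \ref{lem:conn}(1), the images of the spaces $H^0(\bE^n_\lambda)$ satisfy the same recursion. So they are the $P^n_\lambda$.

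For the last statement we may assume that $n=l(\lambda)\le19$, by \eqref{eq:pushI}. Then $\bR\Gamma(\bE^n_\lambda)$ is a summand of $\bJ(d(\lambda))$. By Theorem \ref{thm:PQ}, the latter is concentrated in degree $0$ and its restriction to the locus of distinct points is injective. The same then holds for the summand.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
For every admissible order and every $\lambda\in p_n(k)$ one has $\Lp\subseteq\gr^\WW_\lambda\subseteq\LL^\lambda(-2\lambda\Delta)$.
\begin{enumerate}
\item Both inclusions are equalities if $l(\lambda)\le18$, or if $k\le43$, or if the nonzero parts of $\lambda$ take at most two values.
\item The first inclusion is an equality if $l(\lambda)\le19$. For $n=20$ and infinitely many $k$, it is strict for some $\lambda\in p_{20}(k)$.
\item If $\lambda$ has exactly $19$ parts, all distinct and at least $2$, then $\gr^\WW_\lambda\not\simeq\LL^\lambda(-2\lambda\Delta)$.
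\end{enumerate}
In particular \eqref{eq:exp} is true if $n\le18$ or $k\le43$, and false if $n\ge19$ and $k\ge209$.
\end{theorem}
\begin{proof}
The inclusions are Proposition \ref{pps:sandwich}. By Remark \ref{rmk:local} we may test them for equality in the plane. All our functors and filtrations are equivariant for the homotheties of $\CC^2$. So the modules below are graded by the degree in the $x_i,y_i$, with finite-dimensional components, and the maps between them preserve the degree. We write $\mathrm{hs}$ for the Hilbert series.

{\it Step 1: proof of (1).} The ideals $P(d(\lambda))$ and $Q(d(\lambda))$ are extended from $R_{l(\lambda)}$, so to compare them we may take $n=l(\lambda)$. Then $\Sigma(d(\lambda))$ is the set of column lengths of $\lambda$. Its maximum is $l(\lambda)$, its sum is at most $k$, and its cardinality is the number of distinct nonzero parts. So it is small, and Theorem \ref{thm:PQ} applies.

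{\it Step 2: the case $l(\lambda)\le19$.} First let $n\le19$. By Theorems \ref{thm:derived} and \ref{thm:factors},
$$\sum_\lambda\mathrm{hs}(\gr^\WW_\lambda)=\mathrm{hs}\big(H^0(H_n,S^k\BB)\big)=\sum_\lambda\mathrm{hs}\big(H^0(\bE^n_\lambda)\big)=\sum_\lambda\mathrm{hs}(P^n_\lambda).$$
Since $P^n_\lambda\subseteq\gr^\WW_\lambda$ for every $\lambda$, all these inclusions are equalities.

Now let $n>19$ and $F\in\WW^\lambda$. Set $z_i=0$ for $i>19$, and expand the result in monomials in the $x_i,y_i$ with $i>19$. By Lemma \ref{lem:poly} the coefficients lie in $(M^0_{19})^{\perm_{19}}$. They belong to the term $\WW^\lambda$ for $19$ points and the induced order. By the case $n=19$, the coefficient of $z^\lambda$ in $F$ lies in $P(d(\lambda))$, as required.

{\it Step 3: the case $n=20$.} By Proposition \ref{pps:delta}, $\dim\sF_{20}=40$, so $\KK=\OO_{\sF_{20}}$. Each $\bR\Gamma(\bE^{20}_\lambda)$ is then a summand of the cohomology of a line bundle on $\sF_{20}$. By Theorem \ref{thm:factors} it is concentrated in degree $0$ and surjects onto $P^{20}_\lambda$. So the first two equalities of Step 2 still hold, and it suffices to find partitions for which this surjection has a kernel.

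By Lemma \ref{lem:num}(2), the chains supported at a single, variable point form a subset of $\sF_{20}$ of dimension $40$. So the closure of the locus of distinct points is a proper subvariety, and its ideal sheaf is nonzero. The bundle $\OO(2,\dots,2)$ is ample on $\sF_{20}$. For $t\gg0$ its $t$-th power therefore has a nonzero section vanishing over $X^{20}_\circ$. For $\lambda=t\cdot(20,19,\dots,1)$ we have $d(\lambda)=(2t,\dots,2t)$, and $\bE^{20}_\lambda=\FF_{20,d(\lambda)}$ by Lemma \ref{lem:conn}(3). This section is the required element of the kernel.

{\it Step 4: proof of (3).} Let $d\in\NN^{19}$ consist of the first $19$ entries of $d(\lambda)$. Then $d_m\ge2$ for all $m$, and $d_{19}\ge4$. Also $G_\lambda=\perm_{n-19}$. By Step 2,
$$\LL^\lambda(-2\lambda\Delta)/\gr^\WW_\lambda=\big(Q(d)/P(d)\big)\otimes R_{n-19}^{\perm_{n-19}},$$
which is nonzero by Theorem \ref{thm:19}. So the second inclusion is strict for every $(X,L)$.

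Let $j$ be the inclusion of $\pi(X^n_{**})$ in $S^nX$. The two sheaves agree on this open set. The sheaf $\LL^\lambda(-2\lambda\Delta)$ is defined by conditions at the generic points of the $\Delta_{ij}$, so $j_*j^*$ of either sheaf is $\LL^\lambda(-2\lambda\Delta)$. Thus the adjunction map $\FF\to j_*j^*\FF$ is an isomorphism for one of them and not for the other, and they are not isomorphic.

Finally, for $n\ge19$ and $k\ge209$, the partition $(k-189,19,18,\dots,2)$ of $k$ satisfies the hypothesis of (3).
\end{proof}

\section{Cohomological consequences}
Let $A$ be a line bundle on $X$. Since $S^kL^{[n]}$ has no higher direct images under $\mu$, Theorem \ref{thm:main} and the projection formula extend the spectral sequence of \cite[\S5.1]{Sca15}.

\begin{crl}
Let $n\le18$ or $k\le43$, and let $\lambda(0)\prec\lambda(1)\prec\cdots$ be the elements of $p_n(k)$. There is a spectral sequence
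$$E_1^{a,b}=H^{a+b}\big(S^nX,\LL^{\lambda(a)}(-2\lambda(a)\Delta)\otimes\DD_A\big)\ \Longrightarrow\ H^{a+b}\big(X^{[n]},S^kL^{[n]}\otimes\DD_A\big).$$
For $n=19$ and all $k$, the same holds with the sheaves $\LL^{\lambda(a)}_{\rm prod}$.
\end{crl}

Theorem \ref{thm:derived} gives statements with no restriction on $n$ and $k$. Recall that a line bundle is $r$-very ample if its sections surject onto its restriction to every subscheme of length $r+1$. The hypotheses below differ from those of \cite[\S5.2]{Sca15}, where $n\le2$ or $k\le4$ but $L$ need only be nef.

\begin{crl}
Let $X$ be projective, let $n,k\ge1$, and put $r=\min(n,k)$. Then
$$\chi\big(S^kL^{[n]}\otimes\DD_A\big)=\sum_{m=1}^r\binom{\chi(A)+n-m-1}{n-m}\,\chi\big(X^{[m]},S^{k-m}L^{[m]}\otimes\DD_{L\otimes A}(-E)\big).$$
If $L$ is $(r-1)$-very ample and $A\otimes\omega_X^{-1}$ is $r$-very ample, then $H^i(X^{[n]},S^kL^{[n]}\otimes\DD_A)=0$ for all $i>0$.
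\end{crl}
\begin{proof}
By Theorem \ref{thm:derived} and \eqref{eq:pushI}, the complex $\bR\Gamma(S^kL^{[n]}\otimes\DD_A)$ has a filtration whose factors have cohomology
$$H^*\big(X^{[m]},S^{k-m}L^{[m]}\otimes\DD_{L\otimes A}(-E)\big)\otimes S^{n-m}H^*(X,A),\qquad1\le m\le r,$$
where the symmetric power is taken in the graded sense. This gives the formula.

Under the positivity hypotheses, $A$ has no higher cohomology by Kodaira's theorem. Moreover
$$\DD_{L\otimes A}(-E)\simeq\omega_{X^{[m]}}\otimes\det L^{[m]}\otimes\det(A\otimes\omega_X^{-1})^{[m]}.$$
For $m\le r$ the bundle $L^{[m]}$ is globally generated, and the last factor is very ample \cite{CG90}. Griffiths' theorem \cite[\S7.3.A]{Laz04} says that $\omega\otimes S^jV\otimes\det V\otimes M$ has no higher cohomology when $V$ is globally generated and $M$ is ample. So every factor is concentrated in degree $0$.
\end{proof}

\appendix
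\section{An estimate on Hilbert functions}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:num}]
Write $h=(1,2,\dots,r,\tau)$, where the tail $\tau$ is a partition with parts at most $r$. Write $s=s(h)$ and $c=c(h)$, and note that $s\ge r$. The function $g(a)=a-\binom a2$ takes the values $1,1,0,-2,-5$ at $a=1,\dots,5$. By \eqref{eq:c}, $c=s-2+\sum_jg(h_j)$.

If $r=1$, then $c=N-1\ge2$. If $r=2$ or $3$, then $c\ge s\ge2$. So $c\le1$ implies $s\ge r\ge4$. This proves (3) for $N\ge21$. From now on let $N\le20$ and $r\in\{4,5\}$.

{\it The case $r=4$.} Let $a$ be the number of parts of $\tau$ equal to $4$, and let $T\subseteq\{1,2,3\}$ be the set of its other parts. Then $s$ depends only on $T$, and $c\ge w-2-2a$, where $w=s+|T\cap\{1,2\}|$:
$$\begin{array}{c|cccccccc}
T&\emptyset&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\\hline
s&10&7&6&7&5&5&5&4\\
w&10&8&7&7&7&6&6&6
\end{array}$$
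We have $N\ge10+4a+\|T\|$, so $a\le2$. If $a\le1$, then $c\ge2$. If $a=2$ and $N\le19$, then $T\subseteq\{1\}$, and again $c\ge2$. If $a=2$ and $N=20$, then $\|T\|\le2$, so $c\ge1$ and $2N+s\ge46$.

{\it The case $r=5$.} Here $|\tau|=N-15\le5$. Only the parts $1$ and $2$ can be repeated, and each repetition raises $c$ by one. For the tails with distinct parts the values are
$$\begin{array}{c|cccccccccc}
\tau&\emptyset&(1)&(2)&(3)&(2,1)&(4)&(3,1)&(5)&(4,1)&(3,2)\\\hline
N&15&16&17&18&18&19&19&20&20&20\\
s&15&11&9&9&8&11&7&15&8&7\\
c&8&5&3&2&3&2&1&3&0&1
\end{array}$$
A tail with a repeated part has $c\ge2$, since its distinct parts sum to at most $4$. The three assertions follow.
\end{proof}

\end{document}
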